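\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{question}{Question}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Frac}{Frac}

\title{Flatness and Real Points in Semiring Geometry}
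\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borger asked whether a non-zero flat, finitely presented $\R_+$-algebra must have a real point. We show that it need not. In fact, every finitely generated torsion-free ring whose generic fiber has dimension at least two descends to a flat, finitely presented $\N$-algebra, and we determine exactly which real affine varieties descend in this way to $\R_+$. On the other hand, a non-zero finitely generated $\N$-algebra that is free as a module always has an $\R_+$-point. We also classify the flat hypersurfaces over $\R_+$. Finally, we show that flat, finitely presented maps of semirings need not be open, and we answer Borger's 2013 question on the quasi-compactness of the fppf topology in the negative.
\end{abstract}

\maketitle

\section*{Introduction}

Much of Grothendieck's descent theory rests on two properties of flat morphisms of finite presentation: they are open, and their non-empty fibers have points over finite extensions. Scheme theory also makes sense over semirings \cite{B,BJ}, where the bases $\N$ and $\R_+$ bring the real place into the theory. A flat module over either base is cancellative and has no negatives, so flatness is a strong form of positivity. Borger asked whether it is strong enough to produce real solutions.

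\begin{question}[Borger, see {\cite[\S1.1]{Z}}]
Does every non-zero flat, finitely presented $\R_+$-algebra admit a map to $\R$, or even to $\R_+$?
\end{question}

Zelich \cite[Chapter 1]{Z} obtained real points for finite reduced algebras, and showed that the natural candidate for a counterexample, $\R_+[x,y]/(1+x^2+y^2\sim2xy)$, is not flat. The answer is nevertheless no, even for fppf covers of $\Spec\N$.

\begin{intro}[See Theorem~\ref{thm:cover}]
The semiring
\[\N[p,q,y]/\bigl(p+q\sim1,\ \ pq\,y^2\sim(p^3+q^3)y^2+1\bigr)\]
is faithfully flat over $\N$ and admits no map to $\R$.
\end{intro}

What, then, does a flat positive model tell us about a ring? Borger and Jun \cite{BJ} put the search for positive models at the center of the subject. Our main result is that, for affine schemes of dimension at least two, there is no obstruction to their existence.

\begin{intro}[See Theorems~\ref{thm:main} and~\ref{thm:class}]\label{intro:main}\leavevmode
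\begin{enumerate}
\item[(i)] Every finitely generated torsion-free ring $S$ with $\dim(S\otimes\Q)\ge2$ has the form $A\otimes_\N\Z$ for a flat, finitely presented $\N$-algebra $A$. The same holds over every subfield of $\R$.
\item[(ii)] A finitely generated $\R$-domain has a flat, finitely presented model over $\R_+$ if and only if it has a real point, or has dimension at least two, or is a curve with at least two closed points at infinity.
\end{enumerate}
\end{intro}

For example, $\C[x^{\pm1}]$ and $\C[x,y]$ have such models, while $\C[x]$ and $\R[x,y]/(x^2+y^2+1)$ do not. The models consist of the functions whose leading coefficient along a chosen arc is a positive real number. The arc need not be real, and this is why real points can be absent. We do not classify reducible or non-reduced curves, and the $\N$-models in (i) are flat but not faithfully flat.

There is a Nullstellensatz of the kind Borger proposed, if we work over $\N$ and strengthen flatness to freeness. It fails over $\R_+$ (see Example~\ref{ex:free}).

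\begin{intro}[See Corollary~\ref{cor:free}]
Every non-zero finitely generated $\N$-algebra that is free as an $\N$-module admits a map to $\R_+$.
\end{intro}

Zelich set two further goals in \cite[\S1.1]{Z}: to decide when $\R_+[x_1,\dots,x_n]/(f\sim g)$ is flat, and to decide whether flat, finitely presented maps are open. For the first, he records de Jong's theorem that the relation $ax\sim x^2+1$ gives a flat algebra exactly when $a\ge2$. Theorem~\ref{thm:hyp} gives the complete answer. For the second, he proves openness for epimorphisms, a result he also credits to Marty.

\begin{intro}[See Theorems~\ref{thm:notopen} and~\ref{thm:open}]
A map of semirings that is finitely presented and free of rank two need not be open. A faithful family of flat, finitely presented algebras need not have a finite faithful subfamily. However, flat, finitely presented maps are always open on the subspaces of subtractive primes.
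\end{intro}

The second assertion answers \cite[Question 1]{B}.

Our basic tool is the theory of dimension groups \cite{EHS,Gr,H2}. Handelman \cite{H1} studied many ordered rings of this kind, and Sen \cite{Se} studies the models $S\cap\R_+$ of subrings $S\subset\R$. Other borrowed ideas are credited where they are used.

\subsection*{Notation and conventions}
Rings and semirings are commutative. The letter $\Lambda$ denotes $\Z$ or a subfield of $\R$; we put $\Lambda_+=\Lambda\cap\R_+$ and $K=\Frac\Lambda$. A \emph{flat model} of a $\Lambda$-algebra $S$ is a flat $\Lambda_+$-algebra $A$ with $A\otimes_{\Lambda_+}\Lambda\simeq S$. Equivalently, it is a flat $\Lambda_+$-subalgebra $A\subset S$ with $A-A=S$. A \emph{real point} (resp. \emph{$\R_+$-point}) is an algebra map to $\R$ (resp. $\R_+$).

A commutative monoid is \emph{negative-free} if $u+w=0$ implies $u=w=0$. We write $u\le w$ if $w=u+r$ for some $r$, and $u\lesssim w$ if $u\le Nw$ for some $N\in\N$. In a polynomial semiring, the congruence generated by relations $f_l\sim g_l$ is the equivalence relation generated by the \emph{moves} $r+c\mu f_l\leftrightarrow r+c\mu g_l$, where $r$ is a polynomial, $c$ a scalar and $\mu$ a monomial.

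\section{Preliminary results}

\begin{theorem}\label{thm:ehs}
A $\Lambda_+$-module $M$ is flat if and only if it is cancellative and negative-free, and the group $M-M$, ordered by $M$, has the following properties.
\begin{enumerate}
\item[(i)] (Unperforation) If $nv\ge0$ for some $n\ge1$, then $v\ge0$.
\item[(ii)] (Interpolation) If $a_1,a_2\le b_1,b_2$, then $a_1,a_2\le c\le b_1,b_2$ for some $c$.
\end{enumerate}
\end{theorem}
\begin{proof}
Flat modules are the filtered colimits of finite free modules, by Katsov's theorem \cite[\S3]{BJ}. These colimits are characterized in \cite{Gr} and \cite[Theorem 2.2]{EHS} for $\Lambda=\Z$, and in \cite[Theorem 1]{H2} for fields.
\end{proof}

Condition (i) is automatic when $\Lambda$ is a field. Condition (ii) is equivalent to \emph{refinement}: if $\sum u_i=\sum w_j$ in $M$, then there are $z_{ij}\in M$ with $u_i=\sum_jz_{ij}$ and $w_j=\sum_iz_{ij}$ \cite[Chapter 2]{Gd}. The next three lemmas are variants of familiar facts.

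\begin{lemma}\label{lem:lex}
Let $W\subset V$ be $\Lambda$-modules with $V/W$ torsion-free, and let $C_W\subset W$ be a flat $\Lambda_+$-submodule with $C_W-C_W=W$. Let $\varphi:V\to\R$ be $\Lambda$-linear, zero on $W$, and with dense image. Then $C=C_W\cup\{\varphi>0\}$ is flat and $C-C=V$.
\end{lemma}
\begin{proof}
Clearly $C$ is a negative-free submodule that generates $V$. If $nv\in C$ and $\varphi(v)=0$, then $nv\in C_W$, so $v\in W$ and hence $v\in C_W$. This gives unperforation.

Let $a_1,a_2\le b_1,b_2$. If $\max\varphi(a_i)<\min\varphi(b_j)$, choose $c$ with $\varphi(c)$ strictly in between. Otherwise the two numbers have a common value. The $a_i$ and $b_j$ attaining it lie in one coset of $W$, where we can interpolate between them. The remaining inequalities hold because they are strict after applying $\varphi$.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $A$ be a semiring in which $1=2\alpha+3\beta$ for some $\alpha,\beta\in A$. If $u+z=w+z$, $z\lesssim u$ and $z\lesssim w$, then $u=w$.
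\end{lemma}
\begin{proof}
Say $z\le Nu$ and $z\le Nw$, and let $c>2N$. Any sum of $c-1$ terms, each equal to $u$ or $w$, is $\ge z$. So in a sum of $c$ such terms we may replace one $u$ by $w$. Therefore $cu=cw$ for all $c>2N$. Now expand $1=(2\alpha+3\beta)^n=\sum c_j\alpha^j\beta^{n-j}$ with $2^n>2N$. All $c_j$ exceed $2N$, so $u=w$.
\end{proof}

\begin{lemma}\label{lem:polya}
Let $R$ be a $\Lambda$-algebra generated by $x_0,\dots,x_n$ with $\sum x_i=1$. If $u\in R$ is positive at every real point where all $x_i\ge0$, then $u$ is a polynomial in the $x_i$ with coefficients in $\Lambda_+$.
\end{lemma}
\begin{proof}
We argue as in \cite{Sc}. Let $f_1,\dots,f_r$ generate the kernel of $\Lambda[X_0,\dots,X_n]\to R$, and let $U$ lift $u$. For a large integer $M$, the lift $U+M\sum f_j^2$ is positive on the standard simplex. Homogenize it using $\sum X_i$. By P\'olya's theorem \cite[Theorem 56]{HLP}, its product with a high power of $\sum X_i$ has non-negative coefficients.
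\end{proof}

\section{A faithfully flat algebra without real points}

\begin{theorem}\label{thm:cover}
The semiring $E=\N[p,q,y]/(p+q\sim1,\ pq\,y^2\sim(p^3+q^3)y^2+1)$ is faithfully flat over $\N$, and $-1$ is a square in $E\otimes_\N\Z$. In particular, $E\otimes_\N\R_+$ is a non-zero flat, finitely presented $\R_+$-algebra without real points.
\end{theorem}
\begin{proof}
Let $\Pi=\N[p,q]/(p+q\sim1)$. It is the colimit of the free modules of forms of degree $n$ under multiplication by $p+q$. Hence it is flat and embeds in $\Z[p]$. Its non-zero elements are positive on $(0,1)$. By Lemma~\ref{lem:polya}, it contains every $f\in\Z[p]$ that is positive on $[0,1]$; we call such $f$ \emph{strictly positive}.

Put $d=(p-q)^2\in\Z[p]$, so that $p^3+q^3=pq+d$. Then $dy^2=-1$ in $E\otimes_\N\Z$. Since $E$ is free with basis $1,y$ over
\[B=\Pi[g]/(pq\,g\sim(p^3+q^3)g+1),\qquad g=y^2,\]
it suffices to show that $B$ is faithfully flat. Consider $\iota:B\to\Z[p,1/d]$ with $\iota(g)=-1/d$.

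\begin{claim}
The image of $\iota$ is $C=\Pi\cup\bigcup_{k\ge1}\{fg^k: f\in\Z[p],\ f(1/2)>0\}$, and $C$ is flat.
\end{claim}
\begin{proof}
The set $C$ is a semiring containing $\Pi$ and $g$. If $f(1/2)>0$, then $f+Md$ is strictly positive for large $M$, and $fg^k=(f+Md)g^k+Mg^{k-1}$. So $C$ is the image. Flatness follows by applying Lemma~\ref{lem:lex} successively to $\Z[p]g^{k-1}\subset\Z[p]g^k$ and $fg^k\mapsto f(1/2)$. Here the quotient $\Z[p]/(d)$ is torsion-free, and the image $\Z[1/2]$ is dense.
\end{proof}

\begin{claim}
The map $\iota$ is injective.
\end{claim}
\begin{proof}
Let $k\ge1$ and $f,a\in\Pi$. If $f-pqa\in\Pi$, the defining relation gives
\begin{equation}\label{eq:move}
fg^k=(f+ad)g^k+ag^{k-1}\quad\text{in }B.
\end{equation}
Suppose $f\ne0$ vanishes to order $i\ge1$ at $p=0$. A form of high degree representing $f$ contains a term $p^iq^j$ with $j\ge1$. Taking $a=p^{i-1}q^{j-1}$ in \eqref{eq:move} lowers the order at $p=0$ without raising the order at $q=0$. By symmetry, repeated use of \eqref{eq:move} makes the coefficient of $g^k$ strictly positive.

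If $f$ is strictly positive, then \eqref{eq:move} holds for \emph{every} $a\in\Pi$. Indeed, write $a$ as a sum of monomials $\mu$ of degree so large that $pq\mu<f$ on $[0,1]$, and treat them one at a time. The coefficient of $g^k$ only increases pointwise during this process.

Now let $F,F'\in\Pi[g]$ be non-zero and have the same image. They have the same degree $k$, which is half the order of the pole at $1/2$. Working down from the top, we may assume that their coefficients in degrees $1,\dots,k$ are strictly positive. Write
\[F-F'=(dg+1)\sum_{j<k}(a_j-a_j')g^j,\qquad a_j,a_j'\in\Pi.\]
By \eqref{eq:move}, both $F$ and $F'$ are equal in $B$ to $F+(dg+1)\sum a'_jg^j=F'+(dg+1)\sum a_jg^j$.
\end{proof}

Thus $B=C$ is flat. The unique maximal ideal of $\N$ is $(2,3)$, so by \cite[\S1.3]{Z} it remains to rule out an equation $1=2a+3b$ in $C$. Here $a$ and $b$ would have no pole, and so would lie in $\Pi$. Evaluating at $p=1$ would give $1\in2\N+3\N$, which is absurd.
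\end{proof}

\section{Constructing flat models}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:main}
Let $S$ be a finitely generated torsion-free $\Lambda$-algebra with $\dim(S\otimes_\Lambda K)\ge2$. Then $S$ has a finitely presented flat model without $\R_+$-points.
\end{theorem}

We first isolate the structure from which the models are built.

\begin{definition}
Let $S$ be a torsion-free $\Lambda$-algebra, and let $J$ be one of $\N$, $-\N$, $\{0\}$. A \emph{marked filtration} consists of increasing $\Lambda$-submodules $(F_k)_{k\in J}$ with union $S$, and $\Lambda$-linear maps $\varphi_k:F_k\to\R$ with dense image, such that:
\begin{enumerate}
\item[(i)] $1\in F_0$, $\varphi_0(1)=1$, $F_kF_l\subset F_{k+l}$, and $\varphi_{k+l}(st)=\varphi_k(s)\varphi_l(t)$;
\item[(ii)] if $k-1,k\in J$, then $\varphi_k(F_{k-1})=0$ and $F_k/F_{k-1}$ is torsion-free.
\end{enumerate}
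Its \emph{cone} is $C=\{0\}\sqcup\bigsqcup_kC_k$, where $C_k=\{s\in F_k:\varphi_k(s)>0\}$.
\end{definition}

The cone is a $\Lambda_+$-subalgebra. Put $\deg s=k$ for $s\in C_k$. Then degrees add under multiplication, and the degree of a sum is the maximum of the degrees.

\begin{proposition}\label{prop:fp}
The cone $C$ is a flat model of $S$. If it is finitely generated as a $\Lambda_+$-algebra, then it is finitely presented.
\end{proposition}
\begin{proof}
For a finite interval $J'\subset J$, the module $\{0\}\cup\bigcup_{k\in J'}C_k$ is flat by Lemma~\ref{lem:lex} and induction, starting from $W=0$. Taking the union gives the first assertion.

Let $g_1,\dots,g_n$ be non-zero generators of $C$. Grade $T=\Lambda[X_1,\dots,X_n]$ by $\deg X_i=\deg g_i$, and let $T_{\le k}$ be the span of the monomials of degree at most $k$. Put $T_+=\Lambda_+[X_1,\dots,X_n]$ and $I=\ker(T\to S)$. The ring $\bigoplus_{k\in\Z}T_{\le k}h^k=\Lambda[h,X_ih^{\deg g_i}]$ is Noetherian. So there are finitely many $e_j\in\Z$ and $P_j,Q_j\in T_+\cap T_{\le e_j}$ with
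\begin{equation}\label{eq:rees}
I\cap T_{\le k}=\sum_jT_{\le k-e_j}(P_j-Q_j)\quad\text{for all }k.
\end{equation}
Let $A$ be the quotient of $T_+$ by the following finite set of relations, all valid in $C$.
\begin{enumerate}
\item[(a)] The relations $P_j\sim Q_j$.
\item[(b)] One relation $X^\gamma+r\sim NX^{\gamma'}$ for each generator $(\gamma,\gamma')$ of the monoid of pairs with $\deg X^\gamma\le\deg X^{\gamma'}$. This monoid is finitely generated by Gordan's lemma, and $Ng^{\gamma'}-g^\gamma\in C$ for large $N$.
\item[(c)] One relation $1\sim2\alpha+3\beta$. For this, choose $e\in F_0$ with $1/3<\varphi_0(e)<1/2$, and let $\alpha,\beta$ represent $3e-1$ and $1-2e$.
\end{enumerate}
By (b), we have $z\lesssim f$ in $A$ whenever $z,f\in T_+$, $f\neq0$ and $z\in T_{\le\deg f}$.

A non-zero element of $T_+$ has a non-zero image in $C$, of the same degree. Suppose $f,f'\in T_+$ have the same image, of degree $k$. By \eqref{eq:rees}, $f-f'=\sum(H_j-H'_j)(P_j-Q_j)$ with $H_j,H_j'\in T_+\cap T_{\le k-e_j}$. Thus
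\[f+\sum(H_jQ_j+H'_jP_j)=f'+\sum(H_jP_j+H'_jQ_j).\]
By (a), this reads $f+z=f'+z$ in $A$, with $z\lesssim f$ and $z\lesssim f'$. By (c) and Lemma~\ref{lem:sep}, $f=f'$ in $A$. Hence $A\simeq C$.
\end{proof}

It remains to arrange finite generation. We begin in degree zero.

\begin{lemma}\label{lem:zero}
Let $R$ be a finitely generated $\Lambda$-algebra, $\varphi$ a real point with dense image, and $y\in\ker\varphi$. Suppose $\varphi$ is isolated among the real points where $y\ge0$. Then $\{\varphi>0\}$ is contained in the $\Lambda_+$-algebra generated by $y$ and finitely many elements of $\{\varphi>0\}$.
\end{lemma}
\begin{proof}
Choose generators $e,s_1,\dots,s_m$ of $R$ with $0<\varphi(e)<1$. The ring $\Z[\varphi(e)]$ is dense. So, after subtracting polynomials in $e$, we may assume $\varphi(s_i)>0$ and $\varphi(e+\sum s_i)<1$. The equation of a small rational ball gives an element $c$ with $\varphi(c)>0$ that is negative at every other real point where $y\ge0$. For large $N$, consider
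\[y,\quad e,\quad s_1,\dots,s_m,\quad e^{2N}c,\quad(1-e)^{2N}c,\]
together with $1$ minus their sum. All of these except $y$ are positive at $\varphi$, and $\varphi$ is the only real point where all are non-negative. Now apply Lemma~\ref{lem:polya}.
\end{proof}

\begin{corollary}\label{cor:real}
A finitely generated $\R$-algebra $S$ with a real point $\varphi$ has a finitely presented flat model.
\end{corollary}
\begin{proof}
Let $\mathfrak m=\ker\varphi=(w_1,\dots,w_r)$ and $y=-\sum w_j^2$. Then $\varphi$ is the only real point where $y\ge0$. If $y$ is not nilpotent in $S_{\mathfrak m}$, then $F_{-k}=y^kS$ and $\varphi_{-k}(y^ku)=\varphi(u)$ give a well-defined marked filtration with $J=-\N$. Its cone is generated by $y$ and $C_0$, so Lemma~\ref{lem:zero} and Proposition~\ref{prop:fp} apply. If $y$ is nilpotent in $S_{\mathfrak m}$, then $\varphi$ is an isolated real point. We then take $J=\{0\}$ and use Lemma~\ref{lem:zero} with $0$ in place of $y$.
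\end{proof}

The next proposition lets the leading coefficients be complex.

\begin{proposition}\label{prop:complex}
Let $S$ be a torsion-free $\Lambda$-algebra with an increasing, exhaustive algebra filtration $(G_k)_{k\ge0}$. Assume that $\bigoplus G_k$ is a finitely generated $\Lambda$-algebra and that each $G_k/G_{k-1}$ is torsion-free. Let $b\in G_0$ satisfy $bG_k\subset G_{k-1}$ for $k\ge1$, and let $\chi:G_0\to\C$ be a $\Lambda$-algebra map with $\chi(b)=0$. Put $\varphi_k(s)=\chi(b^ks)$ for $s\in G_k$.

Suppose $\varphi_k(G_k)=O+\ii O$ for all $k$, where $O\subset\R$ is a dense $\Lambda$-subalgebra contained in a finite extension of $K$. Then $S$ has a finitely presented flat model without $\R_+$-points.
\end{proposition}
\begin{proof}
Let $F_k=\{s\in G_k:\varphi_k(s)\in\R\}$. Then $G_{k-1}\subset F_k\subset G_k$, and $G_k/F_k\simeq O$ is torsion-free. So $(F_k,\varphi_k)$ is a marked filtration. Its cone $C$ has no $\R_+$-point, since $s-N\in C$ for all $s\in C_1$ and $N\in\N$. We must show that $C$ is finitely generated.

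Choose $j\in G_0$ with $\chi(j)=\ii$. Then $G_k=F_k+jF_k$. By the Artin--Tate lemma, $\bigoplus F_k$ is a finitely generated $\Lambda$-algebra, and hence so is $F_0$.

Put $u=-j^2\in F_0$, so that $\varphi_0(u)=1$. If $w\in\ker\chi$, then $w$ and $jw$ lie in $F_0$, and
\[(jw)^2+uw^2=0.\]
So every real point of $F_0$ where $u>0$ factors through $F_0/\ker\chi=O$, which has finitely many real points. Thus $\varphi_0$ is isolated, and $C_0\cup\{0\}$ is finitely generated by Lemma~\ref{lem:zero}.

Since $F_k=C_k-C_k$, we can generate $\bigoplus F_k$ over $F_0$ by finitely many elements $a_l$ of $\bigcup_{k\ge1}C_k$. Let $s\in C_k$ with $k\ge1$. Write $s=\sum u_\mu\mu$, where $u_\mu\in F_0$ and $\mu$ runs over the monomials of degree $k$ in the $a_l$. Fix one of them, $\mu_0$. For $\mu\ne\mu_0$ and $e\in F_0$, we may add
\[(eb^k\mu_0)\,\mu-(eb^k\mu)\,\mu_0=0\]
to this expression. This changes $\varphi_0(u_\mu)$ by $\varphi_0(e)\varphi_k(\mu_0)$. By density, we can make $\varphi_0(u_\mu)$ positive and arbitrarily small for all $\mu\ne\mu_0$. Then $\varphi_0(u_{\mu_0})>0$ as well, because $\varphi_k(s)>0$. So $C$ is generated by $C_0$ and the $a_l$.
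\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be the fraction field of a two-dimensional quotient domain of $S\otimes_\Lambda K$. Choose $z,c\in S$ that are algebraically independent over $K$ in $L$, and put $D=\Lambda[z]$. Let $v$ be a place of $L/K(z)$ with $v(c)<0$. Let $s_1,\dots,s_m$ generate $S$, and let $a$ be a positive power of $c$ with $v(a)<v(s_l)$ for all $l$.

Let $V_j\subset S$ be the $D$-span of the monomials of degree at most $j$ in $a,s_1,\dots,s_m$, and put $\gr S=\bigoplus V_j/V_{j-1}$. For $s\in V_j$, the residue $\theta_j(s)$ of $s/a^j$ at $v$ lies in $D$. The $\theta_j$ define a $D$-algebra map $\gr S\to D$.

By generic freeness, there is a non-zero $\Delta\in2D$ such that $(\gr S)[1/\Delta]$ is free over $D[1/\Delta]$. Hence there are projective $D[1/\Delta]$-modules $W_j$ with $V_j[1/\Delta]=W_0\oplus\dots\oplus W_j$ for all $j$. Put
\[b=1-z\Delta^2.\]
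This polynomial has odd degree, so it has a real root $z_0$. The ring $O=\Lambda[z_0]$ is dense in $\R$, since $z_0\notin\Z$ when $\Lambda=\Z$. Moreover, $D/bD$ is torsion-free over $\Lambda$, and $\Delta$ is a unit in it. Define
\[G_k=\sum_{j\ge0}b^jV_{j+k}.\]
Then $G_0=D[ba,bs_1,\dots,bs_m]$ and $G_k=G_0V_1^k$, so $\bigoplus G_k$ is finitely generated. Also $bG_k\subset G_{k-1}$, and
\[G_k[1/\Delta]=\bigoplus_jb^{\max(j-k,0)}W_j.\]
Modules killed by $b$ do not change when $\Delta$ is inverted. Therefore $G_k/G_{k-1}\simeq\bigoplus_{j\ge k}W_j/bW_j$, which is torsion-free. For the same reason, sending the class of $s\in V_j$ to $b^js$ gives a ring isomorphism $\gr S/b\gr S\simeq G_0/bG_0$. So there is a well-defined ring map
\[\chi:G_0\to\C,\qquad\chi\Bigl(\sum b^jt_j\Bigr)=\sum\ii^j\,\theta_j(t_j)(z_0)\quad(t_j\in V_j).\]
It kills $b$ and has image $O+\ii O$. Since $\chi(b^ka^k)=\ii^k$, every $\varphi_k$ has this image too. We conclude by Proposition~\ref{prop:complex}.
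\end{proof}

\section{The case of a curve}

Let $S$ be a finitely generated $\R$-domain of dimension one. Its \emph{points at infinity} are the places of $\Frac S$ over $\R$ at which some element of $S$ has a pole. Thus a pair of conjugate complex points counts once. If $S$ has no real point, then every place has residue field $\C$, because a smooth real curve with one real point has infinitely many.

\begin{theorem}\label{thm:class}
A finitely generated $\R$-domain $S$ has a finitely presented flat model if and only if $S$ has a real point, or $\dim S\ge2$, or $\dim S=1$ and $S$ has at least two points at infinity.
\end{theorem}

The main point is the following obstruction.

\begin{proposition}\label{prop:oneplace}
Suppose $\dim S=1$ and $S$ has a single point at infinity $v$. If $S$ has a finitely presented flat model $A$, then $S$ has a real point.
\end{proposition}
\begin{proof}
Assume it has none. Put $\deg=-v$. Non-zero elements of $S$ have degree $\ge0$, and those of degree $0$ are algebraic over $\R$. Let $x_1,\dots,x_n$ be non-zero generators of $A$. Our first claim is in the spirit of \cite{ET}.

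\begin{claim}
If two monomials $m,m'$ in the $x_i$ have equal degree, then $m/m'$ has a positive real residue at $v$.
\end{claim}
\begin{proof}
Multiplying both by a monomial, we may assume their degree exceeds all $\deg x_i$. Let $g_0,\dots,g_{n+2}$ be the list $1,x_1,\dots,x_n,m,m'$. Put $u=\sum g_j\neq0$ and $y_j=g_j/u$. The algebra $\R[y_0,\dots,y_{n+2}]$ has a real point $\pi$ where all $y_j\ge0$. Otherwise Lemma~\ref{lem:polya}, applied to $-1$, would give $-u^N\in A$ for some $N$.

Since $S$ has no real point, $\pi(y_0)=0$. Choose $j$ with $\pi(y_j)>0$. Then $g_j=y_j/y_0$ has a pole at any place centered at $\pi$, so that place is $v$. Hence $\pi(y_j)>0$ exactly for the $g_j$ of maximal degree, namely $m$ and $m'$. The residue is $\pi(y_{n+1})/\pi(y_{n+2})$.
\end{proof}

In particular, generators of degree $0$ are positive real numbers, and we discard them. So $d_i=\deg x_i>0$. Identify the completion at $v$ with $\C((t))$. By the claim, the argument of the leading coefficient of a monomial is a character of its degree. After rescaling $t$ and the $x_i$, we therefore have $t^{d_i}x_i\in1+t\C[[t]]$. Changing the uniformizer once more, we may also assume $x_1=t^{-d_1}$.

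The residue field is $\C$, so not all $x_i$ lie in $\R((t))$. Let $e\ge1$ be the least index for which the coefficient of $t^e$ in some $t^{d_i}x_i$ is not real; say $i=2$. For a monomial $\mu$, let $\delta(\mu)$ be the imaginary part of the coefficient of $t^e$ in $t^{\deg\mu}\mu$. Then $\delta(\mu\mu')=\delta(\mu)+\delta(\mu')$, $\delta(x_1)=0$ and $\delta(x_2)\neq0$.

Leading terms cannot cancel in $A$. So the elements of $A$ of degree at most $k$ form a pointed polyhedral cone that is closed under taking summands. By refinement, the extreme rays of $A$ are linearly independent. Thus $A$ has a basis of monomials, of which at most $2(k+1)$ have degree at most $k$. If $\mu=\sum c_\beta\beta$ is the expansion of a monomial of degree $k$, then comparing Laurent series gives
\begin{equation}\label{eq:mean}
\sum_{\deg\beta=k}c_\beta=1,\qquad\sum_{\deg\beta=k}c_\beta\,\delta(\beta)=\delta(\mu).
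\end{equation}

Choose finitely many defining relations $f_l\sim g_l$ in the $x_i$. Let $\rho>0$ bound $|\delta(\mu)-\delta(\mu')|$ for all monomials $\mu,\mu'$ occurring in them. By averaging, there are arbitrarily large multiples $k$ of $d_1d_2$ with at most $4d_1d_2$ basis elements of degree $k$. The values of $\delta$ on monomials $x_1^ax_2^b$ of degree $k$ include a progression with more than $k/(d_1d_2)$ terms and fixed step $d_1\delta(x_2)$. So we can choose $k$ and a monomial $m$ of degree $k$ such that
\[|\delta(m)-\delta(\beta)|>\rho\quad\text{for every basis element $\beta$ of degree }k.\]

Call a monomial $\mu$ of degree $k$ \emph{left} if every $\beta$ of degree $k$ in its expansion has $\delta(\beta)<\delta(m)$. Then $\delta(\mu)<\delta(m)-\rho$ by \eqref{eq:mean}. Define \emph{right} monomials symmetrically. Note that $m$ is neither left nor right. Call a polynomial representing $m$ \emph{split} if each of its monomials of degree $k$ is left or right. The basis expansion of $m$ is split.

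Suppose $r+c\mu f_l$ is split, with $c>0$. The $\delta$-values of the monomials of $\mu f_l$ differ by at most $\rho$. So those of degree $k$ are all left or all right. Since $\mu g_l$ has the same basis expansion as $\mu f_l$, the same holds for $\mu g_l$. Hence $r+c\mu g_l$ is split. The same applies to the reverse move. It follows that every polynomial representing $m$ is split, including $m$ itself. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Theorem~\ref{thm:main} and Corollary~\ref{cor:real}, we may assume that $\dim S\le1$ and that $S$ has no real point. If $\dim S=0$, then $S=\C$. It has no flat model, because $0$ lies in the convex hull of the powers of any $a\in\C\setminus\R_+$. The case of one point at infinity is Proposition~\ref{prop:oneplace}.

Suppose there are at least two points at infinity, and let $Q$ be one of them. Adjoining $Q$ to $\Spec S$ as a regular point gives a curve $Y$ that is not complete, hence affine. Put $G_k=\Gamma(Y,\mathcal O(kQ))$, so that $\bigoplus G_k$ is the symmetric algebra of an invertible $G_0$-module. Let $b\in G_0$ be a uniformizer at $Q$, and let $\chi$ be evaluation at $Q$. Proposition~\ref{prop:complex} applies with $O=\R$.
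\end{proof}

\begin{example}\label{ex:free}
Finite generation is not enough in Proposition~\ref{prop:oneplace}. Let $A\subset\C[x]$ be the $\R_+$-algebra generated by $x$ and $y=x+\ii$. For fixed $k$, the monomials $m_j=x^jy^{k-j}$ satisfy
\[2m_j-m_{j-1}-m_{j+1}=x^{j-1}y^{k-j-1}\qquad(0<j<k).\]
The inverse of this tridiagonal system has non-negative entries. By induction, $A$ is spanned by $1$ and the $x^k,y^k$ with $k\ge1$. These are linearly independent over $\R$, as their top two coefficients show. So $A$ is free and finitely generated as an algebra, yet has no real point.
\end{example}

\section{A Nullstellensatz over the natural numbers}

Nothing like Example~\ref{ex:free} exists over $\N$. An \emph{atom} of a monoid is a non-zero element that is not a sum of two non-zero elements.

\begin{theorem}\label{thm:null}
Let $B$ be a flat, finitely generated $\N$-algebra in which $1$ is an atom. Then $B$ has an $\R_+$-point.
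\end{theorem}

We use the following criterion. The last step of its proof is that of the Vershik--Kerov ring theorem \cite{Ke}.

\begin{lemma}\label{lem:growth}
Let a semiring $B$ be generated by $x_1,\dots,x_n$. Suppose there are an additive map $\varphi:B\to\R_+$ and a constant $c$ with $\varphi(1)>0$ and $\varphi(x^\alpha)\le c^{|\alpha|+1}$ for all $\alpha$. Then $B$ has an $\R_+$-point.
\end{lemma}
\begin{proof}
Put $u=1+\sum x_i$, so that every $a\in B$ satisfies $a\lesssim u^j$ for some $j$. The additive maps $\ell:B\to\R_+$ with $\ell(1)=1$ and $\ell(ua)\le\lambda\ell(a)$ for all $a$ form a compact convex set. For large $\lambda$, it contains a multiple of $\sum_k\lambda^{-k}\varphi(u^k\,\cdot\,)$. By the Schauder--Tychonoff theorem, the self-map $\ell\mapsto\ell(u\,\cdot\,)/\ell(u)$ has a fixed point.

So for some $\rho$, the compact convex set of normalized $\ell$ with $\ell(u\,\cdot\,)=\rho\ell$ is non-empty. Let $\ell$ be an extreme point. In the equation $\rho\ell=\ell+\sum\ell(x_i\,\cdot\,)$, each summand is a non-negative multiple of a member of this set. Hence $\ell(x_i\,\cdot\,)=\ell(x_i)\ell$, and $\ell$ is multiplicative.
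\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
We first reduce to the case where products of non-zero elements are non-zero. Let $\Sigma$ be a maximal multiplicative subset of $B\setminus\{0\}$. Its complement $\p$ consists of the $a$ with $sa^k=0$ for some $s\in\Sigma$ and $k\ge1$. This is an ideal, and it is closed under taking summands. The image $B'$ of $B$ in $(B-B)/(\p-\p)$ is flat, since the conditions of Theorem~\ref{thm:ehs} pass to quotients by order ideals \cite[Chapters 2 and 3]{Gd}. The kernel of $B\to B'$ is $\p$. Applying refinement to an equation $1+r=a+b+r'$ with $r,r'\in\p$ shows that $1$ remains an atom. So we may replace $B$ by $B'$.

Let $x_1,\dots,x_n$ be non-zero generators, and let $I=\ker(\Z[X_1,\dots,X_n]\to B-B)$. Put
\[H=\{\alpha-\beta:x^\alpha=x^\beta\},\qquad P=\{\alpha-\beta:x^\alpha\ge x^\beta,\ x^\alpha\neq x^\beta\}.\]
Then $H$ is a group, $P+P\subset P$, $P+H\subset P$ and $0\notin P$. So there is a total group order on $\Q^n/(H\otimes\Q)$ for which $P$ is positive. Breaking ties lexicographically, we get a total group order $\prec$ on $\Z^n$ for which $P$ and $(H\cap\N^n)\setminus\{0\}$ are positive. Let $L\subset\N^n$ be the set of $\prec$-largest exponents of non-zero elements of $I$.

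\begin{claim}
For each $\alpha\in L$ there is a $q\in\N[X]$, with all exponents $\prec\alpha$, such that $X^\alpha-q\in I$. Moreover, $0\notin L$.
\end{claim}
\begin{proof}
An element of $I$ with leading exponent $\alpha$ gives $x^\alpha\le\sum_jx^{\beta_j}$, where $\beta_j\prec\alpha$ and repetitions are allowed. By refinement, $x^\alpha=\sum a_j$ with $a_j\le x^{\beta_j}$. If $a_j=x^{\beta_j}$, represent it by $X^{\beta_j}$. Otherwise, every exponent $\gamma$ in any polynomial representing $a_j$ has $\beta_j-\gamma\in P$. This gives $q$.

If $\alpha=0$, then $q$ is a single monomial $X^\beta$, because $1$ is an atom. Then $\beta\in H\cap\N^n$ and $\beta\prec0$, which is impossible.
\end{proof}

Let $\alpha_1,\dots,\alpha_r$ be the minimal elements of $L$ under divisibility, with polynomials $q_i$ as in the claim. Any finite set of strict $\prec$-inequalities is realized by a weight $w\in\R^n$ with $\Q$-independent coordinates. Choose $w$ to select the same leading terms as $\prec$ in each $X^{\alpha_i}-q_i$ and in a Gr\"obner basis of the homogenization of $I\otimes\Q$. The two initial ideals of this homogeneous ideal are then nested and have the same Hilbert function, so they are equal. Therefore $L$ is also the set of $w$-leading exponents of $I$.

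We now divide, as in the Hironaka--Grauert division theorem. Define a linear operator $T$ on $\Z[X]$ as follows. If $\alpha\notin L$, let $TX^\alpha=X^\alpha$. If $\alpha\in L$, choose $i$ with $\alpha-\alpha_i\in\N^n$ and let $TX^\alpha=X^{\alpha-\alpha_i}q_i$. In the second case all weights drop by at least a fixed $\eta>0$. So once $k>w\cdot\alpha/\eta$, all exponents of $T^kX^\alpha$ that lie in $L$ have negative weight, and the constant term no longer changes.

Let $\varphi(F)$ be the eventual constant term of $T^kF$. Then $\varphi(1)=1$. Each step multiplies the sum of the coefficients by a bounded factor, so $0\le\varphi(X^\alpha)\le c^{|\alpha|+1}$ for some $c$. If $F\in I$, then $T^kF\in I$. For large $k$, it is either zero or has a leading exponent of negative weight. Hence $\varphi(F)=0$. So $\varphi$ descends to $B$, and Lemma~\ref{lem:growth} applies.
\end{proof}

\begin{corollary}\label{cor:free}
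A non-zero finitely generated $\N$-algebra $B$ that is free as an $\N$-module has an $\R_+$-point.
\end{corollary}
\begin{proof}
Write $1=e_1+\dots+e_r$ as a sum of atoms. Then $e_1=e_1e_j$ for some $j$. As $e_1e_j\le e_j$, we get $e_1=e_j$, so $e_1^2=e_1$. Thus $e_1B$ is a direct factor of $B$ whose unit is an atom.
\end{proof}

\section{Flatness of hypersurfaces}

Let $A=\R_+[x_1,\dots,x_n]/(f\sim g)$ with $f\ne g$. If $A$ is flat, then $f$ or $g$ consists of a single term. Indeed, suppose both have at least two terms. Then no move applies to a single term, so the monomials span distinct extreme rays. These are linearly independent by refinement, contradicting $f\ne g$. If $f=0$, then negative-freeness forces each term of $g$ to vanish in $\R[x]/(g)$, so $g$ has only one term.

We may therefore write the relation as $x^E\sim q$, where $q=\sum q_Fx^F\neq x^E$. Call the points of $E+\N^n$ \emph{active}. Let $\Gamma$ be the directed graph on $\N^n$ with an edge $s\to s-E+F$ whenever $s$ is active and $q_F>0$. Loops count as cycles.

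\begin{theorem}\label{thm:hyp}
The algebra $A=\R_+[x_1,\dots,x_n]/(x^E\sim q)$ is flat over $\R_+$ if and only if both of the following hold:
\begin{enumerate}
\item[(i)] $\inf\{q(t)/t^E:t\in\R_{>0}^n\}\le1$;
\item[(ii)] every strongly connected component of $\Gamma$ that contains a cycle is infinite.
\end{enumerate}
\end{theorem}

For a polynomial $h$ with active support, put $Qh=hq/x^E$. A \emph{firing} replaces $u\in\R_+[x]$ by $u-h+Qh$, where $0\le h\le u$ coefficientwise. This is the toppling rule of a divisible sandpile \cite{LP}. The results of finitely many firings are the \emph{descendants} of $u$. The next lemma is a real analogue of a result on graph monoids \cite[\S4]{AMP}.

\begin{lemma}\label{lem:confluent}
Two polynomials are equal in $A$ if and only if they have a common descendant. The module $A$ has refinement.
\end{lemma}
\begin{proof}
Firings of $h_1$ and $h_2$ from $u$ can each be completed, by one more firing, to the firing of $\max(h_1,h_2)$. So having a common descendant is transitive, which gives the first assertion. A firing from a sum splits into firings from the summands. So any equation $\sum u_i=\sum w_j$ in $A$ can be represented by an identity of polynomials, which we can refine.
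\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
If $q=0$, then $A$ is free and both conditions hold. Assume $q\ne0$. Then only the zero polynomial vanishes in $A$. By Theorem~\ref{thm:ehs} and Lemma~\ref{lem:confluent}, $A$ is flat if and only if it is cancellative. For a finite set $Z$ of active points, let $Q_Z$ be the principal submatrix of $Q$ on $Z$, and let $\rho(Z)$ be its spectral radius.

\emph{Necessity.} Suppose $A$ is cancellative. The Gibbs variational formula and the minimax theorem give
\[\log\inf_t\frac{q(t)}{t^E}=\sup_p\sum_Fp_F\log\frac{q_F}{p_F},\]
where $p$ runs over the probability vectors on $\supp q$ with mean $E$. If (i) fails, some rational $p$ makes the sum positive. By Stirling's formula, the coefficient of $x^{kE}$ in $q^k$ then exceeds $1$ for some $k$. Cancelling $x^{kE}$ from $x^{kE}=q^k$ gives a contradiction.

Next, $\rho(Z)<1$ for all $Z$. Otherwise a Perron eigenvector $h\ge0$ satisfies $Qh=h+r$ with $r\ge0$. Cancellation gives $r=0$, and so $q=x^E$.

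Now suppose $Z$ is a finite strongly connected component containing a cycle. Take $s\in Z$, and put $h=(1-Q_Z)^{-1}x^s\ge0$. Then $w=x^s-h+Qh$ is non-negative and is supported on successors of $Z$ outside $Z$. By cancellation, $x^s=w$ in $A$. But the support of every descendant of $x^s$ meets $Z$, and that of no descendant of $w$ does. This contradicts Lemma~\ref{lem:confluent}, so (ii) holds.

\emph{Sufficiency.} Assume (i) and (ii). Evaluating a Perron eigenvector at $t$ gives $\rho(Z)\le q(t)/t^E$, so $\rho(Z)\le1$ for all $Z$. If equality held, it would hold for a strongly connected $Z$ containing a cycle. By (ii), this $Z$ lies in a larger finite strongly connected set, whose spectral radius is strictly larger by the Perron--Frobenius theorem. So $\rho(Z)<1$ for all $Z$.

Let $u,u'\in\R_+[x]$ agree in $\R[x]/(x^E-q)$. Write $u-u'=(1-Q)(h-h')$, where $h,h'\ge0$ have disjoint active supports. Then
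\[w=u-h+Qh=u'-h'+Qh'\]
is non-negative, since at each point $h$ or $h'$ vanishes. By symmetry it suffices to show $u=w$ in $A$. We have $u+h=w+h$ in $A$. So by Lemma~\ref{lem:sep} we only need $h\lesssim u$ and $h\lesssim w$. Put $Z=\supp h$, and note that an edge $s\to s'$ gives $x^{s'}\lesssim x^s$.

We have $h\le u|_Z+Q_Zh$ coefficientwise, and so $h\le\sum_jQ_Z^j(u|_Z)$. Thus every point of $Z$ can be reached from $\supp u$, and $h\lesssim u$.

Let $Y=\{s:x^s\lesssim w\}$. An active point lies in $Y$ if and only if all its successors do. The successors of points of $Z$ lie in $\supp Qh\subset\supp w\cup Z$. So each point of $Z\setminus Y$ has a successor outside $Y$, and all such successors lie in $Z\setminus Y$. If $Z\setminus Y$ is non-empty, it therefore contains a cycle. The strongly connected component of this cycle is disjoint from $Y$, and so lies in $Z\setminus Y$. This contradicts (ii). Hence $Z\subset Y$ and $h\lesssim w$.
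\end{proof}

\begin{example}\leavevmode
\begin{enumerate}
\item[(a)] For $ax\sim x^2+1$ with $a>0$, condition (ii) holds and the infimum is $2/a$. This recovers de Jong's theorem.
\item[(b)] For $2xy\sim1+x^2+y^2$, the cycle $(2,1)\leftrightarrow(1,2)$ lies in a finite component. This recovers the non-flatness proved in \cite[\S1.4]{Z}.
\item[(c)] For $2xy\sim1+x^2+x^2y^2$, each active $s$ is joined to $s+(1,1)$ in both directions, and the infimum is $1$. So the quotient is flat. It has no real point, since $(xy-1)^2+x^2$ never vanishes. Thus Borger's question has a negative answer already for plane curves.
\end{enumerate}
\end{example}

\section{Openness of flat maps}

Here $\Spec A$ is the space of all prime ideals of a semiring $A$. We use two facts from \cite[\S1.3]{Z}. A flat map is faithfully flat if its image contains all maximal ideals, and the image of a flat map is stable under generalization. A family of flat algebras is \emph{faithful} if base change to its members jointly reflects isomorphisms of modules.

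\begin{theorem}\label{thm:notopen}\leavevmode
\begin{enumerate}
\item[(i)] Let $A=\N[c,d]$ and $B=A[x]/(x^2\sim c+dx)$, which is free with basis $1,x$. The image of $\Spec B[1/(1+x)]$ in $\Spec A$ is not open.
\item[(ii)] There is a semiring $R$ with a faithful family of flat, finitely presented algebras that has no finite faithful subfamily.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $(1+x)^k=P_k+Q_kx$. Then $P_0=1$, $Q_0=0$, and
\[P_{k+1}=P_k+cQ_k,\qquad Q_{k+1}=P_k+(1+d)Q_k.\]
So $P_k(0,d)=1$. For $k\ge2$, the monomial $cd^{k-2}$ occurs in $P_k$, and $d^{k-1}$ occurs in $Q_k$.

Let $R$ be any $A$-algebra, $\p$ a prime of $R$, and $B_R=R\otimes_AB[1/(1+x)]$. If $P_k,Q_k\in\p$ for some $k$, then $\p B_R=B_R$. If no $P_k$ lies in $\p$, then $\p$ is in the image of $\Spec B_R$. Indeed, the ideal $\p\oplus\p x$ then misses the multiplicative set $\{s(1+x)^k:s\notin\p,\ k\ge0\}$, so it extends to a prime that misses this set.

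(i) For $n\ge1$, let $\Sigma_n\subset A$ consist of the polynomials with non-zero constant term all of whose monomials $c^id^j$ satisfy $j\le ni$. Put $\Sigma_\infty=\bigcup\Sigma_n$. A product lies in $\Sigma_n$ if and only if both factors do. If a sum lies in $\Sigma_n$, so does one of the summands. Hence $\p_n=A\setminus\Sigma_n$ is a prime ideal for $1\le n\le\infty$.

Every $P_k$ lies in $\Sigma_\infty$, so $\p_\infty$ is in the image. For finite $n$ we have $P_{n+3},Q_{n+3}\in\p_n$, so $\p_n$ is not. But every basic open set containing $\p_\infty$ contains $\p_n$ for large $n$.

(ii) Let $A_n=\Sigma_n^{-1}A\subset\Q(c,d)$, and let $R\subset\prod_{n\ge1}A_n$ consist of the eventually constant sequences. Let $e_n\in R$ be the $n$-th idempotent. Consider the family formed by $B_R$ and all the $R[1/e_n]=A_n$.

Suppose a prime $\p$ of $R$ contains all the $e_n$. If $s\in\Sigma_N$, then $e_1,\dots,e_{N-1},s$ generate the unit ideal, so $s\notin\p$. Thus $\p$ contains no $P_k$, and lies in the image of $\Spec B_R$. So every prime lies in the image of some member, which becomes faithfully flat after localizing at that prime. Since isomorphisms can be checked at primes, the family is faithful.

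A finite subfamily omits some $A_n$. Let $\mathfrak a\subsetneq R$ be the preimage of $\p_nA_n$. It generates the unit ideal in $B_R$, and in $A_m$ for $m\ne n$. By flatness, the inclusion $\mathfrak a\to R$ becomes an isomorphism over each of these algebras. So the subfamily is not faithful.
\end{proof}

Recall that an ideal $\p$ is \emph{subtractive} if $a,a+b\in\p$ implies $b\in\p$. The subtractive primes form a subspace $\Sp A\subset\Spec A$ \cite{GKMX}, on which the classical theorem survives.

\begin{theorem}\label{thm:open}
If $A\to B$ is a flat, finitely presented map of semirings, then $\Sp B\to\Sp A$ is open.
\end{theorem}
\begin{proof}
Replacing $B$ by $B[1/b]$, it suffices to show that the image is open. By Golan's theorem (see \cite[\S\S1--2]{BJ}), every non-zero semiring maps to a field or to the Boolean semifield $\mathbb B$. Applying this to $A_\p/\p A_\p$, we see that the subtractive primes $\p$ are exactly the kernels of maps $A\to k$, where $k$ is a field or $\mathbb B$.

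Let $U\subset\Spec A$ be the image of $\Spec B$, and let $A\to k$ be such a map, with kernel $\p$. If $\p\in U$, then $A_\p\to B_\p$ is faithfully flat, so $B\otimes_Ak\ne0$. If $B\otimes_Ak\neq0$, then Golan's theorem gives a subtractive prime of $B$ over $\p$. So the image of $\Sp B$ is $U\cap\Sp A$, and its complement consists of the kernels of the maps with $B\otimes_Ak=0$.

This complement is the union of the images of two sets. The first is the set $Z_1$ of points of $\Spec(A\otimes_\N\Z)$ with empty fiber. It is closed by the classical openness theorem, hence compact in the constructible topology. The second is the set $Z_2$ of maps $A\to\mathbb B$ with $B\otimes_A\mathbb B=0$. This condition depends only on the images of the finitely many coefficients in a presentation of $B$, so $Z_2$ is compact in $\{0,1\}^A$.

Let $\p\in U\cap\Sp A$. For $s\notin\p$, the preimages of $D(s)$ in $Z_1\sqcup Z_2$ form a filtered family of closed sets. A point in their intersection would give a generalization of $\p$ outside $U$, which is impossible. By compactness, one of them is empty. The corresponding $D(s)\cap\Sp A$ is a neighborhood of $\p$ contained in the image.
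\end{proof}

\end{document}
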